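\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}

\title{Realizability of Macaulay tropical ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fink, Giansiracusa and Giansiracusa attach a tropical ideal $[f]$ to each homogeneous tropical polynomial $f$, and prove it non-realizable for a special class of supports. We show that $[f]$ is non-realizable whenever the Newton polytope of $f$ has dimension at least two. Unless $f$ is a trinomial, the failure occurs already in degree $2\deg f$. In positive residue characteristic we classify the realizable Macaulay ideals completely. Over the Boolean semifield we show that the realizable supports of any given size form a finite, computable list up to affine equivalence. We also determine when $[f]$ is the only tropically principal ideal over $f$, and we disprove the conjecture that tropically principal ideals are numerically principal.
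\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A tropical ideal, in the sense of Maclagan and Rinc\'on \cite{MR}, is a homogeneous ideal of tropical polynomials whose graded pieces are tropical linear spaces. It is \emph{realizable} if it is the tropicalization of an ideal over a valued field. A single polynomial $f$ can lie in several minimal tropical ideals, and these are called \emph{tropically principal over $f$}.

Fink, Giansiracusa and Giansiracusa \cite{FGG} construct a distinguished one, the \emph{Macaulay tropical ideal} $[f]$. The Pl\"ucker coordinates of $[f]_d$ are the tropical maximal minors of the Macaulay matrix $\D_d(f)$, whose rows are the degree $d$ monomial multiples of $f$. Their main theorem shows that $[f]$ is not realizable if $f$ has at least three terms, each involving a variable absent from the others. The fuller statement \cite[Theorem 4.3.1]{FGG} requires that setting some variables to zero leaves exactly three terms, subject to non-divisibility conditions, and it finds the obstruction in degree $3\deg f$. These hypotheses exclude, for instance, every form of degree at least two with full support. We know of no later weakening of them. Here we ask for which $f$ the ideal $[f]$ is realizable.

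\subsection{Results}
Throughout, $f$ is homogeneous, has coefficients in a totally ordered idempotent semifield $\Sf$, and has $k\ge2$ terms. Call $f$ \emph{collinear} if its Newton polytope is a segment. In that case
\begin{equation}\label{eq:normal}
f=m\sum_{j\in P}c_j\,u^{D-j}v^j,\qquad \{0,D\}\subset P\subset\{0,\dots,D\},\qquad \gcd P=1,
\end{equation}
where the $c_j$ are nonzero, $m$ is a monomial, and $u,v$ are coprime monomials of the same positive degree.

\begin{thmA}\label{thm:A}
If the Newton polytope of $f$ has dimension at least two, then $[f]$ is not realizable over any field.

More precisely, let $e=3$ if $k=3$ and $e=2$ if $k\ge4$. Suppose that $[f]$ agrees with $\trop\langle F\rangle$ in degree $e\deg f$ for some lift $F$ of $f$. Then $f$ is collinear, $P+P\supset\{0,2,4,\dots,2D\}$, and $D<(k+1)^2/4$.
\end{thmA}

Linear forms show that neither degree can be lowered in general. The dimension hypothesis is also optimal, because by the next theorem every segment joining two monomials of the same degree supports a realizable example.

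We say that $f$ is \emph{split} if $f=c_0m\prod_{i=1}^D(u+a_iv)$ with $a_i\in\Sf^\times$, and \emph{strictly split} if moreover the $a_i$ are distinct. In terms of \eqref{eq:normal}, split means that $P=\{0,\dots,D\}$ and $c_j^2\ge c_{j-1}c_{j+1}$ for $0<j<D$, and strictly split means that these inequalities are strict.

\begin{thmA}\label{thm:B}
Let $p$ be a prime. Then $[f]$ is realizable over some field of residue characteristic $p$ if and only if $f$ is split. In that case $[f]$ is realizable over every field whose residue field has infinite transcendence degree over its prime field.
\end{thmA}

Characteristic zero allows further examples.

\begin{thmA}\label{thm:C}
Let $\Sf=\B$ be the Boolean semifield, and let $f$ be collinear with $k\ge3$.
\begin{enumerate}
\item If $P$ omits at most one element of $\{0,\dots,D\}$, then $[f]$ is realizable. For $k\le4$ the converse holds.
\item Let $F$ be a generic complex polynomial with the same support as $f$. Then $[f]$ is realizable if and only if it agrees with $\trop\langle F\rangle$ in degree $2D(D!)^3\deg f$.
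\end{enumerate}
\end{thmA}

By Theorems \ref{thm:A} and \ref{thm:C}, for each $k$ the sets $P$ that give realizable ideals over $\B$ form a finite, computable list. We do not have a closed description of this list for $k\ge5$. Nor do we determine which non-split coefficient vectors on these supports are realizable in residue characteristic zero; Example \ref{ex:coeff} shows that the coefficients matter.

Our last theorem concerns the other tropically principal ideals over $f$. Its first part extends \cite[Theorem B]{FGG} from binomials to the exact range in which uniqueness holds. Its second part refutes the conjecture of \cite[\S3.1 and Question 3.1.4]{FGG} that a tropically principal ideal is \emph{numerically principal}, that is, has the Hilbert function of a hypersurface.

\begin{thmA}\label{thm:D}\leavevmode
\begin{enumerate}
\item The ideal $[f]$ is the only tropically principal ideal over $f$ if and only if $f$ is strictly split.
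\item Let $f$ be the sum of all quadratic monomials in $x_0,\dots,x_3$. Some tropically principal ideal over $f$ contains $x_0^3$. Its Hilbert polynomial has degree at most one.
\end{enumerate}
\end{thmA}

\subsection{Outline of the paper}
Section \ref{sec:prelim} restates realizability as the absence of cancellation in minors. Section \ref{sec:nonreal} turns this into a condition on the multiples of a lift of $f$ and proves Theorem \ref{thm:A}. Section \ref{sec:split} proves Theorems \ref{thm:B} and \ref{thm:D}(1), and Section \ref{sec:zero} proves Theorem \ref{thm:C}. The counterexample is in Section \ref{sec:counter}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Semifields, norms and tropical linear spaces}
We keep the conventions of \cite{FGG}. The group $\Sf^\times$ is written multiplicatively, and addition in $\Sf$ is the maximum. Fields $K$ are algebraically closed and carry a surjective non-archimedean norm $\nu\colon K\to\Sf$. In particular $\Sf^\times$ is divisible and $\nu$ has a multiplicative section. A bar denotes reduction to the residue field. Hahn series provide such a $K$ with any prescribed algebraically closed residue field. A \emph{lift} of $f$ is a polynomial $F$ over $K$ whose coefficientwise norm is $f$.

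The tropical linear space $L$ of a valuated matroid is the span of its cocircuits. The flats of the underlying matroid are then the complements of the supports of elements of $L$. We have $L^{\perp\perp}=L$, and nested tropical linear spaces of equal rank coincide. For a subspace $V\subset K^s$, the set $\nu(V)$ is the tropical linear space given by the norms of the Pl\"ucker coordinates of $V$, and $\nu(V^\perp)=\nu(V)^\perp$. See \cite{Sp} and \cite[\S2]{FGG}.

\subsection{Exact lifts}
For a square matrix $N$ over $K$, put $\per N=\max_\sigma\prod_i\nu(N_{i\sigma(i)})$. We always have $\nu(\det N)\le\per N$.

\begin{definition}
A matrix with independent rows has \emph{no cancellation} if $\nu(\det N)=\per N$ for each maximal square submatrix $N$. A lift $F$ is \emph{exact in degree $d$} if $\D_d(F)$ has no cancellation, and \emph{exact} if this holds for all $d\ge\deg f$.
\end{definition}

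Rescaling rows or columns preserves the absence of cancellation. A \emph{generic} polynomial with given support is one whose coefficients are algebraically independent complex numbers. We give $\C$ the trivial norm $\C\to\B$.

\begin{lemma}\label{lem:exact}\leavevmode
\begin{enumerate}
\item A lift $F$ is exact in degree $d$ if and only if $\trop\langle F\rangle_d=[f]_d$.
\item The ideal $[f]$ is realizable over $K$ if and only if $f$ has an exact lift to $K$.
\item If some lift of $f$ is exact in degree $d$, then so is a generic polynomial with the same support.
\end{enumerate}
\end{lemma}

\begin{proof}
The two spaces in (1) are equal exactly when their Pl\"ucker vectors are proportional. The leading monomials of the rows select a triangular submatrix with nonzero diagonal, so the constant of proportionality must be $1$.

An ideal realizing $[f]$ contains a lift $F$. It has the same Hilbert function as $\langle F\rangle$, so it equals $\langle F\rangle$. This gives (2).

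In (3), each maximal minor with nonzero permanent is nonzero at $F$. It is therefore a nonzero integer polynomial in the coefficients.
\end{proof}

\subsection{Laurent notation}\label{ssec:laurent}
Let $\Lambda$ be the lattice generated by the differences of the exponents of $f$. After dividing by one of its monomials, we regard a lift as $F=\sum_{a\in P}C_ax^a\in K[\Lambda]$, where $0\in P$ and $P$ generates $\Lambda$.

If $f$ is collinear we take $\Lambda=\Z$ and $x=v/u$, with $P$ as in \eqref{eq:normal}. Sorting monomials by their cosets modulo $\Lambda$ makes each Macaulay matrix block diagonal, apart from zero columns. The blocks are the Toeplitz matrices
\[
T_r=(C_{j-i})_{0\le i<r,\ 0\le j<r+D},
\]
where $C_j=0$ for $j\notin P$. In degree $e\deg f$ some block has $r\ge(e-1)D+1$. The lift is exact in a given degree if and only if no block in that degree has cancellation.

\section{Non-realizability}\label{sec:nonreal}

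\subsection{Matrices without cancellation}
For the trivial norm, the next lemma is a form of the classical description of cyclic flats in duals of transversal matroids; compare \cite{IP}. The matching condition in its proof is in the spirit of \cite{FR}.

\begin{lemma}\label{lem:key}
Let $M$ be a matrix with no cancellation, with rows $M_i$, and suppose $M\ell=0$. For a row vector $y$ put $\|y\|=\max_j\nu(y_j\ell_j)$. Then for all scalars $h_i$,
\[
\Big\|\sum_ih_iM_i\Big\|=\max_i\nu(h_i)\|M_i\|.
\]
\end{lemma}

\begin{proof}
Let $Z=\{j:\ell_j=0\}$, and let $R$ be the set of rows supported in $Z$. Rescale so that $\ell_j=1$ for $j\notin Z$ and $\|M_i\|=1$ for $i\notin R$. Let $M'$ be obtained by deleting the rows $R$ and the columns $Z$. We must show that $\overline{M'}$ has independent rows.

We first check Hall's condition for the nonzero entries of $\overline{M'}$. Adjoin indeterminates $t_{ij}$ to $K$, with the Gauss norm, and pass to an algebraic closure. The maximal minors of $(t_{ij}M_{ij})$ have norms equal to the corresponding permanents, and hence to the norms of the minors of $M$. So this matrix has a kernel vector $\lambda$ with $\nu(\lambda)=\nu(\ell)$.

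Let $A$ be a set of rows of $\overline{M'}$, and let $Y$ be the union of their supports. For each $i\in A$,
\[
\sum_{j\in Y}\bar t_{ij}\,\overline{M_{ij}}\,\bar\lambda_j=0,
\]
and every $\bar\lambda_j$ here is nonzero. These equations express $|A|$ of the algebraically independent elements $\bar t_{ij}$ rationally in terms of the others and the $|Y|$ elements $\bar\lambda_j$. Comparing transcendence degrees gives $|Y|\ge|A|$.

By Hall's theorem, $M'$ has a square submatrix $N$ that uses all its rows and has $\per N=1$. Choose a nonsingular submatrix $N_0$ of $M$ on the rows $R$; its columns lie in $Z$. The columns of $N$ and $N_0$ select a block triangular maximal submatrix of $M$. Hence $\nu(\det N)\,\nu(\det N_0)=\per N\cdot\per N_0$, which forces $\nu(\det N)=1$.
\end{proof}

Let $\ell$ be a linear functional on $K[\Lambda]/(F)$. For $G\in K[\Lambda]$ put $\|G\|_\ell=\max_a\nu(G_a\ell(x^a))$. For $X\subset\Lambda$, let $W(X)$ be the span in $K[\Lambda]/(F)$ of the monomials $x^a$ with $a\in X$.

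\begin{proposition}\label{prop:key}
Suppose that $F$ is exact in degree $e\deg f$, and that $H\in K[\Lambda]$ is supported in $(e-1)\conv P$. Then for every $\ell$,
\begin{equation}\label{eq:norm}
\|HF\|_\ell=\max_a\nu(H_a)\|x^aF\|_\ell .
\end{equation}
Consequently
\begin{equation}\label{eq:span}
W(\supp (HF))=W(\supp H+P).
\end{equation}
\end{proposition}

\begin{proof}
Let $m_0$ be the monomial by which we divided in \S\ref{ssec:laurent}. Then $m_0^{e-1}H$ is a form of degree $(e-1)\deg f$. On monomials of degree $e\deg f$, define a functional that sends $m_0^ex^a$ to $\ell(x^a)$ for $a\in\Lambda$, and sends all other monomials to zero. It kills each row of the Macaulay matrix, so Lemma \ref{lem:key} gives \eqref{eq:norm}. In particular, $\ell$ kills all monomials of $HF$ exactly when it kills all monomials in $\supp H+P$. This is \eqref{eq:span}.
\end{proof}

\subsection{A lemma on sumsets}
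We order $\Lambda$ lexicographically with respect to some basis. Intervals refer to this order.

\begin{lemma}\label{lem:sumset}
For $i=0,1$, let $P_i\subset A_i\subset[\min P_i,\max P_i]$ be finite subsets of $\Lambda$ with $|P_i|\ge2$. Suppose that
\[
|(A_0+P_1)\cup(A_1+P_0)|<|A_0|+|A_1|.
\]
Then the differences within $P_0$ and within $P_1$ together generate a cyclic group $\Z g$. Moreover, $A_i$ contains the whole progression of difference $g$ from $\min P_i$ to $\max P_i$.
\end{lemma}

\begin{proof}
Translate each pair $(P_i,A_i)$ so that its minimum is $0$. Put $a=\max P_0$, $b=\max P_1$ and $Y=(A_0+P_1)\cup(A_1+P_0)$. The subsets $A_0\cup(a+A_1)$ and $A_1\cup(b+A_0)$ of $Y$ each have $|A_0|+|A_1|-1$ elements, so both equal $Y$.

It follows that $X=Y+\Z(a+b)$ is invariant under translation by $b$, and hence by $a$. It also follows that $X\cap[0,a]=A_0$ and $X\cap[0,b]=A_1$. Since $X$ contains $\Z b$ and is finite modulo $a+b$, the elements $a$ and $b$ are commensurable. Every element of $X$ therefore lies between consecutive multiples of $a$, and likewise of $b$. Thus
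\[
X=A_0+\Z a=A_1+\Z b .
\]
We get $X+P_1\subset Y+\Z a\subset X$, and similarly $X+P_0\subset X$. As $X$ is finite modulo $a+b$, it contains the group generated by $P_0\cup P_1$. This group is torsion-free and contains $\Z(a+b)$ with finite index, so it is a cyclic group $\Z g$. Intersecting $\Z g\subset X$ with $[0,a]$ and $[0,b]$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By Lemma \ref{lem:exact} we may assume that $F$ is generic and exact in degree $e\deg f$.

\subsubsection*{Trinomials}
Let $y_1,y_2,y_3$ be the terms of $F$. We use the identity
\[
(y_1^2+y_2^2+y_3^2-y_1y_2-y_1y_3-y_2y_3)\,F=y_1^3+y_2^3+y_3^3-3y_1y_2y_3,
\]
which also underlies the argument in \cite{FGG}. The first factor has support $P+P$, and the right side is a nonzero relation among at most four monomials. So \eqref{eq:span} gives $\dim W(P+P+P)\le3$. For $a\in P$ the monomials $1,x^a,x^{2a},x^{3a}$ are therefore dependent, and $x^a$ takes at most three values on the zero set of $F$.

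If $f$ is not collinear, then $P\setminus\{0\}$ is a basis of $\Lambda$, and $x^a$ takes infinitely many values for $a\ne0$. Hence $f$ is collinear, say with $P=\{0,a,D\}$. At a root of $F$, the value of $x^a$ determines that of $x^D$, and so determines $x$. There are $D$ distinct roots, so $D\le3$. The remaining sets $\{0,1,2\}$, $\{0,1,3\}$ and $\{0,2,3\}$ satisfy the conclusion.

\subsubsection*{At least four terms}
For $Q\subset P$ with complement $Q'$, let $F_Q$ be the part of $F$ supported on $Q$, and put
\[
S_Q=(Q+Q)\cup(Q'+Q').
\]
By genericity, $(F_Q-F_{Q'})F=F_Q^2-F_{Q'}^2$ has support $S_Q$. By \eqref{eq:span}, $W(S_Q)=W(P+P)$, and this space has dimension less than $|S_Q|$.

Fix a subgroup $\Lambda_0\subset\Lambda$ of index two, with complement $\Lambda_1$. For a set or a Laurent polynomial, a subscript $i\in\{0,1\}$ denotes the part in $\Lambda_i$. Both $P_0$ and $P_1$ are nonempty. Put $S=S_{P_0}$.

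The polynomials $F_0$ and $F_1$ have independent generic coefficients, so they are coprime in $\C[\Lambda]$. Suppose $GF$ is supported in $\Lambda_0\cap2\conv P$. Then $G_0F_1+G_1F_0=0$, so $G$ is a multiple of $F_0-F_1$. Comparing Newton polytopes shows that it is a scalar multiple. Thus the monomials in $\Lambda_0\cap2\conv P$ satisfy just one linear relation modulo $F$, and its support is $S$. In particular $\dim W(P+P)=|S|-1$, so
\begin{equation}\label{eq:min}
|S|\le|S_Q|\qquad\text{for all }Q\subset P.
\end{equation}

We claim that $\Lambda$ is cyclic, and that $S=\{0,2,\dots,2D\}$ in the normalization \eqref{eq:normal}. Granting this, \eqref{eq:min} with $|Q|=\lfloor k/2\rfloor$ gives $D+1\le\lfloor(k+1)^2/4\rfloor$, and the theorem follows.

\smallskip
\emph{Case 1: $|P_0|\ge2$ and $|P_1|\ge2$.} Let
\[
A=\{a\in\Lambda\cap\conv P:\ W(a+P)\subset W(S)\}.
\]
Then $P\subset A$, and the uniqueness of the relation above gives $(A+P)_0=S$.

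Let $b\in(A+P)_1$. Since $x^b\in W(S)$, some multiple $GF$ equals $x^b$ plus terms supported in $S$. Comparing Newton polytopes gives $\supp G\subset\conv P$, and then \eqref{eq:span} gives $\supp G\subset A$. So $G\mapsto(GF)_1$ maps $\C^A$ onto $\C^{(A+P)_1}$. This map kills $F_0-F_1$, whence
\begin{equation}\label{eq:deficient}
|(A_0+P_1)\cup(A_1+P_0)|<|A_0|+|A_1|.
\end{equation}

Discard from each $A_i$ the elements outside $[\min P_i,\max P_i]$. This preserves \eqref{eq:deficient}. Indeed, if $a\in A_i$ and $a<\min P_i$, then $\min P\in P_{1-i}$. So $a+\min P$ lies in the set on the left and is smaller than $\min P_0+\min P_1$, and it is lost when we discard. Distinct $a$ give distinct losses, and the same argument applies at the upper end.

Lemma \ref{lem:sumset} now gives $g\in\Lambda_0$ and progressions
\[
B_i=\{b_i+jg:0\le j\le n_i\},\qquad n_i\ge1,
\]
such that $P_i\subset B_i\subset A_i$ and $P_i$ contains both ends of $B_i$. Then $B_i+B_i=B_i+P_i\subset S$, so $S=(B_0+B_0)\cup(B_1+B_1)$.

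Suppose this union is disjoint. Then $|S|=2n+2$, where $n=n_0+n_1\ge2$. Let $Q$ consist of the elements $b_0+jg$ of $P_0$ with $j$ even and the elements $b_1+jg$ of $P_1$ with $j$ odd. Each element of $S_Q$ is either $2b_i+jg$ with $j$ even, or $b_0+b_1+jg$ with $j$ odd. Hence $|S_Q|\le n+2+\lceil n/2\rceil<|S|$, contradicting \eqref{eq:min}.

The two progressions therefore meet. So $S$ is a single progression of difference $g$, and $2(b_1-b_0)\in\Z g$. Since $b_1-b_0\notin\Lambda_0$, the lattice $\Lambda$ is generated by $g/2$. This proves the claim.

\smallskip
\emph{Case 2: one of $P_0,P_1$ is a single point $z$.} Let $P'$ be the other one, so $|P'|\ge3$. Partition $P'$ into nonempty sets $U$ and $V$, with $|U|\ge|V|$, according to the cosets of an index two subgroup of the group generated by $P'-P'$. Then $U+V$ is disjoint from $Y=(U+U)\cup(V+V)$, and
\[
S=Y\cup\{2z\}\cup(U+V),\qquad S_U=Y\cup\{2z\}\cup(V+z).
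\]
By \eqref{eq:min}, $|(U+V)\setminus\{2z\}|\le|V|$. On the other hand $|U+V|\ge|U|+|V|-1$ and $|U|\ge2$. Hence $|U|=2$, $|U+V|=|V|+1$, and $2z=a+b$ for some $a\in U$ and $b\in V$. In particular $S=P'+P'$.

Apply \eqref{eq:min} to $Q=\{a,b\}$, noting that $Q+Q$ and $Q'+Q'$ share the point $2z$. If $|V|=1$, we get $|P'+P'|\le5$. If $|V|=2$, we get $|P'+P'|\le8$. In the latter case $|U+V|=3$, so $V$ is a translate of $U$. Then $P'+P'$ is symmetric about one of its own points, so its size is odd and at most $7$.

In both cases $|P'+P'|\le2|P'|-1$, so $P'$ is an arithmetic progression. Let $g\in\Lambda_0$ be its difference. Since $z=(a+b)/2$ and $z-a\notin\Lambda_0$, the lattice $\Lambda$ is generated by $g/2$. The set $S$ is the progression of difference $g$ from $2\min P$ to $2\max P$, as claimed. \qed

\section{Split polynomials}\label{sec:split}

\subsection{Realizing a split polynomial}
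For Boolean binary forms, the following is the statement that a general form gives uniform matroids; compare \cite{Si}.

\begin{proposition}\label{prop:split}
Let $f$ be split, and let $s$ be a multiplicative section of $\nu$. Let $\tau_0,\dots,\tau_D\in K$ have norm $1$, with residues algebraically independent over the prime field. Then the lift with $C_j=s(c_j)\tau_j$ is exact.
\end{proposition}

\begin{proof}
Consider the minor of $T_r$ on the columns $t_0<\dots<t_{r-1}$. Note that $0\le t_i-i\le D$. For $i<i'$ and $t<t'$, log-concavity gives $c_{t-i}c_{t'-i'}\ge c_{t'-i}c_{t-i'}$. So the diagonal term attains the permanent.

The identity is the unique permutation minimizing $\sum_i(t_{\sigma(i)}-i)^2$. Hence no other term is the same monomial in the $C_j$ as the diagonal term. After division by $s(\prod_i c_{t_i-i})$, the minor therefore reduces to a nonzero polynomial in the $\bar\tau_j$ over the prime field.
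\end{proof}

\subsection{Positive residue characteristic}
The next proposition completes the proof of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:charp}
If $f$ has an exact lift $F$ to a field of residue characteristic $p>0$, then $f$ is split. If the residue field is $\overline{\mathbb F}_p$, then $f$ is strictly split.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:A}, $f$ is collinear. Let $\rho$ be the norm of a root of $F$. The indices $j$ maximizing $c_j\rho^j$ span an interval, and as $\rho$ varies these intervals subdivide $[0,D]$. The polynomial $f$ is split if every integer in each interval is a maximizer, and strictly split if each interval has length one.

Fix $\rho$. After rescaling $x$ and dividing $F$ by one of its terms, we may assume that the Laurent polynomial $F$ has coefficients of norm at most $1$, and that
\[
\bar F=1+\bar C_1x+\dots+\bar C_Ex^E,\qquad \bar C_E\ne0 .
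\]
Let $\alpha_1,\dots,\alpha_E$ be the roots of $F$ of norm $1$, with multiplicity. Their residues are the roots of $\bar F$.

\smallskip
\emph{Step 1: for $i\ne j$, the ratio $\bar\alpha_i/\bar\alpha_j$ is not a root of unity.} Define a functional on $K[x^{\pm1}]/(F)$ by $\ell(x^n)=\alpha_i^n-\alpha_j^n$ if $\alpha_i\ne\alpha_j$, and by $\ell(x^n)=n\alpha_i^n$ otherwise. The values $w_n=\nu(\ell(x^n))$ satisfy
\[
w_1\ne0,\qquad w_{-n}=w_n,\qquad w_{n+n'}\le\max(w_n,w_{n'}).
\]
Since $\supp F$ generates $\Z$, it follows that $\|F\|_\ell>0$. Also $\|F\|_\ell\ge w_E$.

For $n\ge1$ let $H=\prod_\zeta F(\zeta x)$, where $\zeta$ runs over the roots of $(z^n-1)/(z-1)$ with multiplicity. The constant term of $H$ has norm $1$. The product $HF$ is a Laurent polynomial in $x^n$ whose coefficients have norm at most $1$. By \eqref{eq:norm},
\[
w_n\ge\|HF\|_\ell\ge\|F\|_\ell .
\]
Hence $w_n\ge w_E>0$ for all $n\ge1$.

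If $\alpha_i=\alpha_j$, this contradicts $w_{pE}=\nu(p)w_E$. Suppose instead that $\alpha_i\ne\alpha_j$ and that $\bar\alpha_i/\bar\alpha_j$ is a root of unity. Then some $w_n$ with $n\ge1$ is less than $1$, so $w_E<1$. Write $(\alpha_i/\alpha_j)^E=1+\varepsilon$. Then $w_{pE}=\nu((1+\varepsilon)^p-1)<\nu(\varepsilon)=w_E$, again a contradiction.

If the residue field is $\overline{\mathbb F}_p$, Step 1 forces $E=1$. This proves the second assertion.

\smallskip
\emph{Step 2: $\bar C_j\ne0$ for $0<j<E$.} Suppose $\bar C_j=0$, and let $q$ be a power of $p$. The $\bar\alpha_i^{\,q}$ are distinct. So there are $\lambda_i$ of norm at most $1$ such that the functional $\ell(x^n)=\sum_i\lambda_i\alpha_i^n$ satisfies
\[
\overline{\ell(x^{qn})}=\delta_{nj}\qquad(0\le n<E).
\]
Since $\bar F^q=\sum_n\bar C_n^{\,q}x^{qn}$ and $\ell(F^q)=0$, we also have $\overline{\ell(x^{qE})}=0$. Thus $\|F^q\|_\ell<1$. Applying \eqref{eq:norm} to $H=F^{q-1}$ gives
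\[
\bar H_a\cdot\overline{\ell(x^a)}=0\qquad\text{for all }a.
\]

For $0\le a<q$, the element $\bar H_a$ is the coefficient of $x^a$ in the power series $1/\bar F$. It therefore equals $\sum_i\mu_i\bar\alpha_i^{-a}$ for nonzero constants $\mu_i$. By Step 1 and the Vandermonde determinant, neither this sequence nor $\overline{\ell(x^a)}$ vanishes on an $E$-term arithmetic progression. Yet their zero sets cover $\{0,\dots,q-1\}$. For large $q$ this contradicts van der Waerden's theorem.
\end{proof}

\subsection{Uniqueness of the tropically principal ideal}
Strictly split polynomials correspond to the regular vectors of Grigoriev \cite{Gr}, who characterized them by the vanishing of the entropy of the associated tropical recurrence. We need the related fact that every solution of such a recurrence lifts to the field.

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
The ideal $[f]$ is tropically principal over $f$, and so is $\trop\langle F\rangle$ for every lift $F$ \cite[Theorem A and Proposition 3.1.3]{FGG}. Uniqueness therefore makes every lift exact. Taking residue field $\overline{\mathbb F}_p$ in Proposition \ref{prop:charp} shows that $f$ is strictly split.

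Conversely, let $f$ be strictly split, with any lift $F$. We show that each vector $w$ tropically orthogonal to the rows of $\D_d(f)$ is the norm of a kernel vector of $\D_d(F)$. Then every tropical ideal $J$ containing $f$ satisfies $J_d^\perp\subset(\trop\langle F\rangle_d)^\perp$. Hence $J$ contains $\trop\langle F\rangle$, and uniqueness follows.

It is enough to treat one block $T_r$ and a vector $w\ne0$. Let $Y_i$ be the set of $j$ maximizing $c_{j-i}w_j$. The maximum is nonzero, because $D$ consecutive zeros would force $w=0$. Orthogonality gives $|Y_i|\ge2$.

Suppose $j\in Y_i$ and $j'\in Y_{i+1}$ with $j'<j$. Multiplying the two maximality inequalities gives $c_{j-i}/c_{j-i-1}\ge c_{j'-i}/c_{j'-i-1}$, contrary to strict log-concavity. Hence $\max Y_i\le\min Y_{i+1}$.

Delete the columns where $w$ vanishes. Rescale so that all entries of $w$ equal $1$ and each row has largest norm $1$. The reduced matrix has row supports $Y_i$, so its rows are independent. Solving one row at a time over the infinite residue field gives a kernel vector with no zero entry. Since the reduced rows are independent, this vector lifts to a kernel vector over $K$ whose entries have norm $1$.
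\end{proof}

\section{Characteristic zero}\label{sec:zero}

In the proof of Theorem \ref{thm:C}, $F$ is generic with support $P\subset\{0,\dots,D\}$. By Lemma \ref{lem:exact}, $[f]$ is realizable exactly when $F$ is exact. Call $S\subset\Z$ \emph{dependent} if the monomials $x^s$ with $s\in S$ are dependent modulo $F$. A maximal minor of $T_r$ vanishes exactly when the set of $D$ omitted columns is dependent.

\subsection{Supports with at most one gap}
For a set $S$ of $D$ non-negative integers, let $V_S=\det(z_i^s)_{1\le i\le D,\,s\in S}$, and let $V=V_{\{0,\dots,D-1\}}$. As in \cite{Si}, $S$ is dependent exactly when the Schur polynomial $V_S/V$ vanishes at the roots of $F$.

We use the irreducibility theorem for Schur polynomials \cite{DZ,Ra} in the following form. If $D\ge3$, $\min S=0$ and $g=\gcd S$, then $V_S/V(z_1^g,\dots,z_D^g)$ is constant or irreducible in the ring of complex symmetric polynomials.

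\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
If nothing is omitted, apply Proposition \ref{prop:split}. Suppose $P$ omits only $j$, so that $D\ge3$. Then $V_P/V$ is the elementary symmetric polynomial $\sigma_{D-j}$.

Let $S$ be a dependent $D$-set, translated so that $\min S=0$, and let $g=\gcd S$. By genericity, $\sigma_{D-j}$ divides $V_S/V$. It does not divide $V(z^g)/V$, which is a product of forms $z_a-\zeta z_b$. Indeed, by symmetry it would then be divisible by both $z_1-\zeta z_2$ and $z_1-\zeta z_3$ for some $\zeta$, whereas it has degree one in $z_1$.

By irreducibility, $\sigma_{D-j}$ is therefore proportional to $V_S/V(z^g)$. The latter is a polynomial in the $z_i^g$, so $g=1$ and $S=P$. A submatrix omitting a translate of $P$ has a zero row, so its permanent vanishes too. Thus $F$ is exact.

For the converse, Theorem \ref{thm:A} gives $D\le3$ when $k=3$ and $D\le5$ when $k=4$. If $k=4$ and $D=5$, then two of the six positive differences in $P$ coincide. So for some pair $Q\subset P$ the sets $Q+Q$ and $Q'+Q'$ meet. Then $|S_Q|\le5<D+1$, contradicting \eqref{eq:min}.
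\end{proof}

\subsection{A degree bound}
We use the following consequence of the theorem of Brownawell and Masser \cite{BM}. Take $n\ge2$ nonzero rational functions on a smooth complex projective curve of genus $\gamma$, with all zeros and poles in a finite set $\Sigma$. If their sum vanishes and no proper nonempty subsum does, then the ratio of any two has degree at most $\binom{n-1}{2}(|\Sigma|+2\gamma)$.

\begin{lemma}\label{lem:gap}
If $S=\{s_1<\dots<s_m\}$ is a minimal dependent set with $m\le D$, then $s_{l+1}-s_l\le2D(D!)^3$ for every $l$.
\end{lemma}

\begin{proof}
We may replace $F$ by a generic pencil $F'+tF''$ with support $P$. Its coefficients are still algebraically independent over $\mathbb Q$, so the dependent sets do not change. Its roots $z_1,\dots,z_D$ have Galois group $\mathfrak S_D$ over $\C(t)$. This follows from the uniform position theorem \cite[Chapter III, \S1]{ACGH}, applied to a general pencil of hyperplane sections of the degree $D$ monomial curve defined by $P$.

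The pencil has at most $2D-2$ branch values. Add the two values of $t$ at which the constant or leading coefficient vanishes, and let $\Sigma$ be the set of places of the splitting field above all these values. The zeros and poles of the $z_i$ lie in $\Sigma$. Riemann--Hurwitz gives $|\Sigma|+2\gamma-2\le(2D-2)D!$.

Expand the equation $\det(z_i^{s_j})_{i,j\le m}=0$, and partition its terms into minimal vanishing subsums. Suppose the permutations $\pi$ and $\pi'$ index terms of one subsum, and put $n_i=s_{\pi(i)}-s_{\pi'(i)}$, with $n_i=0$ for $i>m$. Then $\prod_iz_i^{n_i}$ has degree at most $h=D(D!)^3$.

Let $a=\min(P\setminus\{0\})$, so that $0<a<D$. At a place where the constant coefficient vanishes, exactly $a$ roots vanish, all to the same order, and the others are units. By Galois symmetry every set $I$ of $a$ indices occurs in this way. Hence $|\sum_{i\in I}n_i|\le h$ for all such $I$, and so $|n_i-n_j|\le2h$ for all $i,j$. Since $\sum_in_i=0$, we get $|n_i|\le2h$.

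Suppose $s_{l+1}-s_l>2h$. Then the permutations preserving $\{1,\dots,l\}$ index a union of our subsums, so
\[
\det(z_i^{s_j})_{i,j\le l}\cdot\det(z_i^{s_j})_{l<i,j\le m}=0 .
\]
One factor vanishes, and by Galois symmetry it vanishes for every choice of roots. A proper subset of $S$ is then dependent, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Necessity is Lemma \ref{lem:exact}. Suppose $F$ is exact in the stated degree. Then some $T_r$ with more than $2D^2(D!)^3$ columns has no cancellation.

Consider a vanishing maximal minor of any $T_{r'}$. Its omitted columns contain a minimal dependent set $S$. By Lemma \ref{lem:gap} we can translate $S$ into the columns of $T_r$. All maximal minors of $T_r$ avoiding $S$ vanish, and hence so do their permanents. Hall's theorem gives a set $A$ of rows with $|(A+P)\setminus S|<|A|$.

Take $A$ minimal. Then $\min A$ and $\max A+D$ lie in $S$, since otherwise an extreme row could be removed. After translating back, $A$ is therefore a set of rows of $T_{r'}$. It shows that the original submatrix has zero permanent. Thus $F$ is exact.
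\end{proof}

\begin{example}\label{ex:coeff}
Let $P=\{0,1,3\}$, which is realizable over $\B$. The minor of $T_7$ omitting the columns $0,4,9$ equals $\pm C_1^5C_3^2$, as one sees by reducing $x^4$ and $x^9$ modulo $F$. Matching the rows $0,\dots,6$ with the columns $1,2,5,3,7,8,6$ shows that its permanent is at least $c_0^2c_1^2c_3^3$. So over a general $\Sf$, the ideal $[f]$ is not realizable when $c_1^3<c_0^2c_3$.
\end{example}

\section{A tropically principal ideal that is not numerically principal}\label{sec:counter}

The construction uses the obstruction found in the V\'amos matroid. Wang \cite{Wa} used that matroid to show that points of a tropical linear space need not lie in a subspace of the expected rank. For relaxations and quotients of matroids, see \cite{Ox}.

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Let $E$ be the set of cubic monomials, and put $\omega=x_0^3$. Let $H_i\subset E$ consist of the monomials not divisible by $x_i$. Thus $H_i$ is the complement of $\supp(x_if)$.

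For each nonempty proper subset $T\ne\{0\}$ of $\{0,1,2,3\}$, choose a vector $v_T\in\mathbb R^4$ with support $T$. Make the choice generic subject to
\[
v_{012}=e_0+v_{12},\qquad v_{013}=e_0+v_{13},
\]
where $e_0=(1,0,0,0)$. The set $X=\{12,012,13,013\}$ is a circuit. The equation of its span involves each of the coordinates $1,2,3$, so this span contains no other $v_T$. Thus $X$ is a circuit-hyperplane, and we relax it to a basis. This changes the rank of no other set and keeps all other flats.

Now replace each element $T$ by parallel copies, one for each cubic monomial whose set of variables is $T$. We obtain a rank $4$ matroid $N$ on $E\setminus\omega$ in which each $H_i\setminus\omega$ is a flat.

Let $J_3$ be the tropical linear space of $N$ with $\omega$ added as a coloop, with the trivial valuation. It contains each $x_if$. Put $J_0=J_1=0$ and $J_2=\Sf f$, and let $J_d$ consist of all forms of degree $d$ for $d\ge4$. Then $J$ is a tropical ideal.

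Along a chain of tropical ideals each graded piece takes finitely many values, so the intersection of the chain is a tropical ideal. By Zorn's lemma, $J$ contains an ideal $I$ that is tropically principal over $f$.

Let $M$ be the underlying matroid of $I_3$. Each $H_i$ is a flat of $M$, and every flat of $M\setminus\omega$ is a flat of $N$. The chain of flats
\[
\emptyset\subsetneq H_0\cap H_1\cap H_2\subsetneq H_0\cap H_1\subsetneq H_0\subsetneq E\setminus\omega
\]
shows that the quotient $M\setminus\omega$ of $N$ has rank $4$. Hence $M\setminus\omega=N$.

Suppose $\omega$ is not a coloop of $M$, so that $M$ has rank $4$. For $T\in\{1,2,3,12,13\}$, let $L_T$ be the closure in $M$ of the monomials whose set of variables is $T$ or $T\cup\{0\}$. Each $L_T$ has rank $2$.

If $\{i,j,l\}=\{1,2,3\}$, then $H_j\cap H_l$ is a flat of rank at most $2$ containing $L_i$ and $\omega$. So $\omega\in L_i$. The sets $L_{12}\cup L_1$ and $L_{12}\cup L_3$ span distinct flats of rank $3$, which therefore meet in $L_{12}$. Both contain $\omega$, so $\omega\in L_{12}$. In the same way $\omega\in L_{13}$.

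Since $\omega\notin H_0$, it is not a loop. So $L_{12}\cup L_{13}$ has rank at most $3$, contradicting the fact that $X$ is a basis. Thus $\omega$ is a coloop, which means that $x_0^3\in I$.

Finally, choose a monomial order in which $x_1^2$ is the leading monomial of $f$. Every monomial divisible by $x_0^3$ or $x_1^2$ is then the leading monomial of an element of $I$. Elements with $r$ distinct leading monomials give a chain of flats of length $r$. So the corank of $I_d$ is at most the number of remaining monomials of degree $d$, which is at most $6(d+1)$. The Hilbert function of a surface in $\mathbb P^3$ grows quadratically, so $I$ is not numerically principal.
\end{proof}

\end{document}
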